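\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!70!black,citecolor=green!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newmdenv[hidealllines=true,backgroundcolor=gray!15,nobreak=true,
          skipabove=8pt,skipbelow=8pt]{wrapper}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Rematch}{\textnormal{\textsc{Rematch}}}
\newcommand{\Reset}{\textnormal{\textsc{Reset}}}
\newcommand{\Update}{\textnormal{\textsc{Update}}}

\title{Deterministic Dynamic Maximal Matching\\ in Sublinear Update Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a maximal matching of an $n$-vertex
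graph can be maintained deterministically, under edge insertions and deletions,
in $O(n^{3/4})$ amortized update time. This implies both parts of the theorem of
Bernstein, Bhattacharya, Kiss and Saranurak (STOC 2025), who obtained
$\tilde O(n^{8/9})$ deterministically and $\tilde O(n^{3/4})$ with
randomization against an adaptive adversary.

The starting point is the subgraph system behind the faster algorithms of
Chuzhoy, Khanna and Song (STOC 2026). We show that a bound on one total edge
count can replace its vertex-by-vertex degree bounds. A single three-step rule
then repairs every vertex after every update. The proof uses no EDCS,
edge-coloring algorithm, search for augmenting paths, or randomness.
\end{abstract}

\section{Introduction}

A \emph{matching} in a graph $G=(V,E)$ is a set of edges no two of which share
an endpoint. It is \emph{maximal} if the vertices it leaves unmatched span no
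edge. One greedy pass over the edges produces such a matching. Keeping it
maximal while the graph changes is much harder.

\paragraph{Dynamic Maximal Matching.}
In the \emph{fully dynamic} problem, a graph on $n$ vertices starts with no
edges and receives edge insertions and deletions one at a time. After each of
these \emph{updates} we must hold a maximal matching. Searching the
neighborhoods of the two affected vertices achieves this in $O(n)$ time. For
graphs with $m$ edges, Ivkovi\'c and Lloyd~\cite{IL93} obtained
$O((n+m)^{0.7072})$ amortized time and Neiman and Solomon~\cite{NS16} obtained
$O(\sqrt m)$ worst-case time, but neither bound helps on dense graphs. The
randomized algorithms of Baswana, Gupta and Sen~\cite{BGS18} and
Solomon~\cite{Sol16} take only $O(\log n)$ and $O(1)$ amortized time. They
require an \emph{oblivious} adversary, whose updates do not depend on the
maintained matching.

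\paragraph{Success against Adaptive Adversaries.}
Bernstein, Bhattacharya, Kiss and Saranurak~\cite{BBKS25} were the first to
reach $o(n)$ update time without this assumption. Their main theorem provides a
deterministic algorithm with $\tilde O(n^{8/9})$ amortized update time, and a
randomized one with $\tilde O(n^{3/4})$ amortized update time against an
\emph{adaptive} adversary.\footnote{We write $\tilde O$ to suppress
polylogarithmic factors in $n$.} Chuzhoy, Khanna and Song~\cite{CKS26} then
improved the deterministic bound to $n^{1/2+o(1)}$. They also describe a basic
version of their algorithm with $\tilde O(n^{2/3})$ update time, which is the
simplest earlier proof of the theorem of~\cite{BBKS25} that we know.

\paragraph{The Machinery Remains.}
These algorithms all combine several dynamic components, and all call on recent
edge-coloring results. We prove the following theorem from first principles.

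\begin{theorem}\label{thm:main}
A maximal matching of a fully dynamic $n$-vertex graph can be maintained
explicitly by a deterministic algorithm in $O(n^{3/4})$ amortized update time.
\end{theorem}

A deterministic guarantee holds for every update sequence, including one chosen
adaptively. So Theorem~\ref{thm:main} gives both parts of the main theorem
of~\cite{BBKS25} with one algorithm. It does not match the running times
of~\cite{CKS26}; our contribution is the simplicity of the proof.

\subsection*{Techniques}

\paragraph{Previous Techniques.}
The algorithms of~\cite{BBKS25} maintain an edge degree constrained subgraph
(EDCS) and classify the vertices by their degrees in it. A base matching covers
most medium vertices and all high vertices that have not lost many edges. The
high vertices are kept matched through augmenting paths, found with
Even--Shiloach trees or with random walks on directed expanders.

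The basic algorithm of~\cite{CKS26} replaces the EDCS by a periodically rebuilt
\emph{subgraph system}. This is a bounded-degree subgraph together with a
partition $(A,B,U)$ of the vertices, in which each vertex of $U$ has few
neighbors in $B\cup U$. The subgraph is split into matchings by a deterministic
almost-linear-time algorithm for Vizing's theorem~\cite{ABB26}. One of these
matchings is repeatedly repaired along augmenting paths supplied by the others.
Each of the three classes is rematched in its own way, with the help of a
dynamic directed graph through which unmatched vertices of $U$ notify their
neighbors.

\paragraph{A Bird's-Eye View of Our Algorithm.}
Let $t=n^{3/4}$. We fix a vertex set $U$ and let every vertex keep a list of its
neighbors in $U$. Call a vertex \emph{heavy} if its list is longer than a large
constant times $t$, and \emph{light} otherwise. We want a matching in which
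\begin{enumerate}
\item only $O(t)$ vertices outside $U$ are unmatched, and
\item only $O(t)$ vertices of $U$ are matched to heavy vertices.
\end{enumerate}
By the first property, a light vertex can inspect all of its unmatched neighbors
in $O(t)$ time. By the second, a heavy vertex finds near the front of its list a
neighbor that is unmatched or has a light mate. It takes that neighbor, and the
light mate, if there is one, searches in its place.

An update worsens the two counts by $O(1)$. So after every $t$ updates we
discard the matching and compute a new one, in $O(t^2)$ time. It comes from a
subgraph $H$ of maximum degree $\sqrt n$ with two features. Every vertex outside
$U$ has full degree in $H$, which gives the first property. The vertices that
$H$ could match to $U$ have lists of \emph{total} length $O(t^2)$, which gives
the second. Both features survive, up to small losses, for $n^{5/4}$ updates.
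This is long enough to pay for rebuilding $H$ and $U$ in $O(n^2)$ time.

\paragraph{What Is Borrowed and What Is New.}
The two-level rebuilding schedule, the subgraph $H$ and its construction by edge
switching come from~\cite{CKS26}. Lemma~\ref{lem:saturate} is a one-pass form of
their construction, and their classes $A$ and $B$ correspond to our
$V\setminus W$ and $W\setminus U$. Scanning the few unmatched vertices outside
$U$ also appears in~\cite{CKS26}, and in a related form in~\cite{BBKS25}. Taking
a neighbor away from a low-degree mate is the \emph{surrogate} step of Neiman
and Solomon~\cite{NS16}; it is used in~\cite{CKS26} to give priority to the
class $A$.

The new point is to give priority by \emph{current degree into $U$}, and to
justify this by one edge count. This has three consequences.
\begin{itemize}
\item One procedure serves all vertices, and no vertex ever tells its neighbors
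that it has become matched or unmatched. The directed graph of~\cite{CKS26} is
not needed.
\item Insertions need no treatment of their own. They can destroy a degree bound
at a single vertex, but they barely change the total count.
\item At degree $\sqrt n$, where the count is small enough, we can afford to
recompute the matching from scratch. There is then no edge coloring to store and
no augmenting path to find. The elementary Lemma~\ref{lem:match} supplies the
one matching we need.
\end{itemize}
The price is the exponent $3/4$ in place of $2/3$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:match}
and~\ref{sec:saturate} each prove one static lemma. Section~\ref{sec:algo} gives
the dynamic algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notations.}
All graphs are simple, undirected, and on the same set $V$ of $n$ vertices. For
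a graph $H$, we write $N_H(v)$ for the set of neighbors of $v$, and we put
$\deg_H(v):=|N_H(v)|$ and $N_H(U):=\bigcup_{u\in U}N_H(u)$. The input graph in
its current state is always denoted by $G$.

\paragraph{Matching.}
If $(u,v)$ belongs to a matching $M$, then $u$ and $v$ are \emph{matched} and
are each other's \emph{mates}. A vertex with no mate is \emph{free}. An edge of
$G$ is \emph{uncovered} if both its endpoints are free, so $M$ is maximal
exactly when no edge is uncovered.

\paragraph{Graph Access.}
We store $G$ as an adjacency matrix and $M$ as an array of mates. Arrays need
not be cleared before the first update, by the usual lazy
initialization~\cite[Exercise~2.12]{AHU74}. Balanced search trees would serve
equally well, at the cost of a factor $O(\log n)$.

\section{Match Most Vertices with Nearly Full Degree}\label{sec:match}

The first lemma has the same purpose as~\cite[Lemma~3.1]{BBKS25}, but we prove
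it directly. Its ingredients are classical: passing to a balanced bipartite
subgraph~\cite{KS87}, choosing signs greedily to balance
vectors~\cite[Section~2.4]{AS16}, and halving degrees in a bipartite
graph~\cite{Gab76} while keeping the better half~\cite{Alo03}.

\begin{lemma}\label{lem:match}
Let $z\ge2$ be a power of two, let $H$ be a graph of maximum degree at most $z$
given by adjacency lists, and let $S\subseteq V$. In $O(nz)$ time we can find a
matching in $H$ under which the number of free vertices in $S$ is at most
\[
\frac1z\sum_{v\in S}\bigl(z-\deg_H(v)\bigr)+\frac{3n}{\sqrt z}.
\]
\end{lemma}

\begin{proof}
For a subgraph $F$ of $H$, put $\vol(F):=\sum_{v\in S}\deg_F(v)$. A matching $M$
matches exactly $\vol(M)$ vertices of $S$, so we need
$\vol(M)\ge\vol(H)/z-3n/\sqrt z$.

\medskip\noindent\textbf{Making the graph bipartite.}
Let $a_w\in\{0,1\}^V$ be the indicator vector of $N_H(w)$. Start with $b=0$. For
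each vertex $w$ in turn, choose a sign $\sigma_w\in\{-1,1\}$ with
$\sigma_w\langle b,a_w\rangle\le0$, and add $\sigma_wa_w$ to $b$. Each step
takes $O(z)$ time and increases $\|b\|_2^2$ by at most $\|a_w\|_2^2\le z$. At
the end, $b(v)=\sum_{w\in N_H(v)}\sigma_w$, and Cauchy--Schwarz gives
$\|b\|_1\le\sqrt n\,\|b\|_2\le n\sqrt z$.

The edges of $H$ whose endpoints have opposite signs form a bipartite graph $F$
with
\[
\deg_F(v)=\tfrac12\bigl(\deg_H(v)-\sigma_v\,b(v)\bigr).
\]
Hence $\vol(F)\ge\frac12(\vol(H)-\|b\|_1)$ and
$\deg_F(v)\le\frac12(z+|b(v)|)$. At each vertex, delete edges of $F$ until its
degree is at most $z/2$. This deletes at most $\|b\|_1/2$ edges in all, and each
deletion lowers $\vol(F)$ by at most $2$. Now $F$ has maximum degree at most
$z/2$, and
\begin{equation}\label{eq:vol}
\vol(F)\ge\tfrac12\bigl(\vol(H)-3n\sqrt z\bigr).
\end{equation}

\noindent\textbf{Halving the degrees.}
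Consider a bipartite graph of maximum degree at most $2d$, for an integer
$d\ge1$. At each vertex, group the incident edges into pairs, leaving at most
one edge unpaired. Every edge has at most one partner at its left endpoint and
at most one at its right endpoint. So the partner relation is a union of two
matchings, and its components are paths and even cycles. We can therefore split
the edges into two classes that separate all partners. Both classes have maximum
degree at most $d$, and we keep the one with the larger value of $\vol$. This
round takes $O(nd)$ time.

Starting from $F$, after $\log_2(z/2)$ rounds we are left with a matching $M$
such that $\vol(M)\ge\vol(F)/(z/2)$. By~\eqref{eq:vol}, this is the bound we
need. The times of the rounds form a geometric series with sum $O(nz)$.
\end{proof}

\section{Saturate Vertices in One Pass}\label{sec:saturate}

For a graph $H$ of maximum degree at most $z$, define
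\[
U(H):=\{v\in V:\deg_H(v)<z\}
\qquad\text{and}\qquad
W(H):=U(H)\cup N_H(U(H)).
\]
Any vertex of $W(H)$ can accept another edge: either it has room, or it can make
room by dropping an edge to $U(H)$. The next lemma, adapted from~\cite{CKS26},
uses this to fill up every vertex that has $z$ neighbors in $W(H)$.

\begin{lemma}\label{lem:saturate}
Given $G$ and an integer $1\le z\le\sqrt n$, in $O(n^2)$ time we can find a
subgraph $H\subseteq G$ of maximum degree at most $z$ such that
$|N_G(u)\cap W(H)|<z$ for every $u\in U(H)$.
\end{lemma}

\begin{proof}
Start with no edges in $H$, and visit every vertex $u$ once. Let $U$ and $W$
denote $U(H)$ and $W(H)$ at the beginning of the visit. If $u\notin U$ or
$|N_G(u)\cap W|<z$, skip $u$. Otherwise there are at least $z-\deg_H(u)$
vertices in $(N_G(u)\cap W)\setminus N_H(u)$. Choose exactly that many, and do
the following for each chosen vertex $v$.
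\begin{quote}
If $v\notin U$, remove from $H$ one edge between $v$ and $U$. Then add $(u,v)$
to $H$.
\end{quote}
The edge to be removed exists because $v\in W\setminus U$, and no other chosen
vertex can remove it. It is not incident on $u$, because $v\notin N_H(u)$.

After such a visit, $u$ has degree exactly $z$, the vertices outside $U$ still
have degree $z$, and every other vertex has gained at most one edge. So the
maximum degree stays at most $z$, and $U(H)$ loses $u$ and gains nothing. The
set $W(H)$ gains nothing either. Indeed, a vertex outside $W$ is not in $U$, had
no edge of $H$ to $U$, and receives no new edge.

Now let $u$ belong to the final set $U(H)$. Then $u$ was in $U$ at its visit and
was skipped, so it had fewer than $z$ neighbors in $W$ at that time. Since
$W(H)$ only shrinks, the same is true at the end.

For the running time, keep the adjacency lists of $H$ and the counters
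$|N_H(v)\cap U(H)|$. These let us test membership in $W(H)$ in constant time. A
visit scans the neighbors of $u$, changes at most $2z$ edges, and takes at most
$z+1$ vertices out of $U(H)$. Each edge change and each such vertex costs $O(z)$
time, so the visit costs $O(n+z^2)=O(n)$.
\end{proof}

\section{Our Dynamic Maximal Matching Algorithm}\label{sec:algo}

By adding isolated vertices, we may assume that $n\ge16$ is a power of $16$. Set
$z:=n^{1/2}$ and $t:=n^{3/4}$. Both are powers of two, and
\begin{equation}\label{eq:param}
z\le t,\qquad nz=t^2,\qquad n/\sqrt z=t,\qquad n^2=zt^2.
\end{equation}

\subsection{The Framework}

An \textbf{epoch} consists of $t$ consecutive updates, and a \textbf{phase}
consists of $z$ consecutive epochs. At the start of a phase, we compute $H$ by
Lemma~\ref{lem:saturate} and set
\[
U:=U(H),\qquad W:=W(H),\qquad S:=V\setminus U.
\]
The graph $H$ and these three sets stay fixed for the whole phase, even when
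edges of $H$ are deleted from $G$. We write $H\cap G$ for the graph of those
edges of $H$ that are currently in $G$.

For every vertex $v$ we keep $L(v):=N_G(v)\cap U$ as a doubly linked list,
together with its length. These lists are built in $O(n^2)$ time at the start of
the phase. Storing pointers to their entries in the adjacency matrix, we keep
them current in $O(1)$ time per update.

\subsection{Classification of Vertices}

A vertex $v$ is \textbf{heavy} if currently $|L(v)|\ge15t$, and \textbf{light}
otherwise.

\begin{claim}\label{cl:count}
At all times $\sum_{w\in W}|L(w)|\le3t^2$. In particular, $W$ contains fewer
than $t$ heavy vertices.
\end{claim}

\begin{proof}
The sum counts the pairs $(u,w)\in U\times W$ that are adjacent in $G$. By
Lemma~\ref{lem:saturate}, there are at most $nz=t^2$ of them when the phase
starts. Each of the $zt\le t^2$ updates of the phase adds at most two.
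\end{proof}

\subsection{Maintaining the Matching}

Besides the matching $M$, we keep a list $X$ of the vertices of $S$ that have
been free at some moment of the current epoch. It is created in
Step~\ref{reset:base} of \Reset{} below. From then on, any vertex of $S$ that
becomes free is immediately appended to $X$ unless it is already there, and it
stays in $X$ until the epoch ends. Thus every free vertex lies in $X\cup U$.

The algorithm consists of the following three procedures.

\begin{wrapper}
\noindent$\Rematch(v)$:
\begin{enumerate}
\item If $v$ is matched, return.
\item\label{re:scan} Let $L'$ consist of the first $15t$ entries of $L(v)$, or
of all entries if $v$ is light. If $X\cup L'$ contains a free neighbor $u$ of
$v$, add $(u,v)$ to $M$ and return.
\item\label{re:take} If $v$ is heavy, find $u\in L'$ whose mate $w$ is light.
Replace $(u,w)$ by $(u,v)$ in $M$, and call $\Rematch(w)$.
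\end{enumerate}

\noindent\Reset, run at the start of each epoch:
\begin{enumerate}
\item\label{reset:base} Replace $M$ by the matching that Lemma~\ref{lem:match}
returns for $H\cap G$ and $S$. Let $X_0$ be the set of free vertices in $S$, and
set $X\gets X_0$.
\item\label{reset:greedy} Scan the lists $L(u)$ for all $u\in U$. Whenever an
edge $(u,u')$ with $u'\in L(u)$ is uncovered, add it to $M$.
\item\label{reset:rematch} Call $\Rematch(v)$ for each $v\in X_0$.
\end{enumerate}

\noindent$\Update(x,y)$, run when the edge $(x,y)$ is inserted or deleted:
\begin{enumerate}
\item Record the change in $G$ and in the lists. If the edge was in $M$, remove
it from $M$.
\item Call $\Rematch(x)$ and then $\Rematch(y)$.
\end{enumerate}
\end{wrapper}

The recursive call in Step~\ref{re:take} of \Rematch{} is made on a light
vertex, so it does not recurse further. We must check that the vertex $u$ sought
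in that step exists.

\begin{claim}\label{cl:exists}
In every epoch $|X_0|\le5t$ and $|X|\le14t$, and Step~\ref{re:take} of
\Rematch{} always finds a suitable vertex $u$.
\end{claim}

\begin{proof}
Every vertex of $S$ has degree $z$ in $H$, and at most $zt$ edges of $H$ are
missing from $G$. So Lemma~\ref{lem:match} gives
$|X_0|\le 2zt/z+3n/\sqrt z=5t$.

Consider any moment of the epoch up to which Step~\ref{re:take} has not failed.
\Reset{} and \Update{} have together called \Rematch{} at most $5t+2t$ times,
and each such call, including its recursion, frees at most one vertex. The
deletions of the epoch free at most $2t$ more. Hence $|X|\le5t+7t+2t=14t$.

Suppose that at this moment a heavy vertex $v$ reaches Step~\ref{re:take}. Since
Step~\ref{re:scan} found nothing, all $15t$ vertices of $L'$ are matched, and
their mates are distinct. We show that these mates lie in $W\cup X$. Let $w$ be
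the mate of $u\in L'\subseteq U$. If $w\in U$, then $w\in W$. If
$w\in S\setminus X$, then $w$ has never been free in this epoch. Only vertices
of $U$ ever change mates without becoming free, so $(u,w)$ was put into $M$ by
Step~\ref{reset:base} of \Reset. It is therefore an edge of $H$, and
$w\in N_H(U)\subseteq W$.

By Claim~\ref{cl:count}, the set $W\cup X$ contains fewer than $t+14t$ heavy
vertices. So one of the $15t$ mates is light, and the step succeeds.
\end{proof}

\begin{claim}\label{cl:maximal}
The matching $M$ is maximal after every \Reset{} and every \Update.
\end{claim}

\begin{proof}
We first show that a completed call $\Rematch(v)$ leaves no uncovered edge at
$v$ and creates no new uncovered edge. This is clear if $v$ is already matched.
If $v$ is free and light, then $X\cup L'$ contains all its free neighbors. So
$v$ is either matched or found to have no free neighbor, and no vertex is freed.
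If $v$ is free and heavy, it gets matched. The only vertex that may be freed is
the light vertex $w$, and by the previous case $\Rematch(w)$ leaves no uncovered
edge at $w$ and frees no vertex.

After Step~\ref{reset:greedy} of \Reset, no edge inside $U$ is uncovered. Every
uncovered edge then has an endpoint in $X_0$, so none survives
Step~\ref{reset:rematch}. Similarly, if $M$ is maximal before $\Update(x,y)$,
then after its first step every uncovered edge is incident on $x$ or $y$. None
survives its second step.
\end{proof}

\subsection{Wrapping Up: Proof of Theorem~\ref{thm:main}}

Correctness is Claim~\ref{cl:maximal}. For the running time, we
use~\eqref{eq:param} to bound the three kinds of work.
\begin{itemize}
\item \textbf{An update costs $O(t)$.} By Claim~\ref{cl:exists}, \Rematch{}
examines $O(t)$ vertices. It spends constant time on each, reading the adjacency
matrix, the array of mates and the list lengths.
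\item \textbf{Starting an epoch costs $O(t^2)$.} Step~\ref{reset:base} of
\Reset, including forming $H\cap G$, takes $O(nz)=O(t^2)$ time.
Step~\ref{reset:greedy} takes $O(n+t^2)$ time by Claim~\ref{cl:count}, since
$U\subseteq W$. Step~\ref{reset:rematch} makes at most $5t$ calls to \Rematch.
We charge this work to the $t$ updates of the preceding epoch.
\item \textbf{Starting a phase costs $O(n^2)=O(zt^2)$.} We charge this work to
the $zt$ updates of the preceding phase.
\end{itemize}
The first phase and its first epoch need no computation to start: $G$ has no
edges, so $U=W=V$, while $H$, $M$, $X$ and all the lists are empty. Hence each
update is charged $O(t)$, and any sequence of $T$ updates takes $O(Tn^{3/4})$
time in total. \qed

\medskip
If the initial graph has edges, the same bound holds after $O(n^2)$
preprocessing time, spent on starting the first phase and epoch.

\section{Open Problems}

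\paragraph{A Simple Faster Algorithm.}
Changing the parameters will not improve our analysis. For update time $\tau$,
it allows epochs of $O(\tau)$ updates and phases of $O(z\tau)$ updates. The two
rebuilding costs then require $nz=O(\tau^2)$ and $n^2=O(z\tau^2)$, and so
$\tau=\Omega(n^{3/4})$. Does the $n^{1/2+o(1)}$ bound of~\cite{CKS26} have a
proof of comparable length?

\paragraph{Worst-case Update Time.}
The question of $o(n)$ worst-case update time was raised in~\cite{BBKS25}. Our
algorithm already spends $O(n^{3/4})$ worst-case time on each update within an
epoch, but \Reset{} may replace the whole matching at once. Can this replacement
be spread over many updates while the matching stays maximal?

\begin{thebibliography}{BBKS25}

\bibitem[ABB$^+$26]{ABB26}
S.~Assadi, S.~Behnezhad, S.~Bhattacharya, M.~Costa, S.~Solomon, and T.~Zhang.
Vizing's theorem in deterministic almost-linear time. In \emph{SODA}, 2026.

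\bibitem[AHU74]{AHU74}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem[Alo03]{Alo03}
N.~Alon. A simple algorithm for edge-coloring bipartite multigraphs.
\emph{Information Processing Letters}, 85(6), 2003.

\bibitem[AS16]{AS16}
N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth
edition, 2016.

\bibitem[BBKS25]{BBKS25}
A.~Bernstein, S.~Bhattacharya, P.~Kiss, and T.~Saranurak.
Deterministic dynamic maximal matching in sublinear update time.
In \emph{STOC}, 2025. arXiv:2504.20780.

\bibitem[BGS18]{BGS18}
S.~Baswana, M.~Gupta, and S.~Sen.
Fully dynamic maximal matching in $O(\log n)$ update time (corrected version).
\emph{SIAM Journal on Computing}, 47(3), 2018.

\bibitem[CKS26]{CKS26}
J.~Chuzhoy, S.~Khanna, and J.~Song.
A faster deterministic algorithm for fully dynamic maximal matching.
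In \emph{STOC}, 2026. arXiv:2605.00797.

\bibitem[Gab76]{Gab76}
H.~N. Gabow. Using Euler partitions to edge color bipartite multigraphs.
\emph{International Journal of Computer and Information Sciences}, 5(4), 1976.

\bibitem[IL93]{IL93}
Z.~Ivkovi\'c and E.~L. Lloyd. Fully dynamic maintenance of vertex cover.
In \emph{WG}, 1993.

\bibitem[KS87]{KS87}
H.~J. Karloff and D.~B. Shmoys.
Efficient parallel algorithms for edge coloring problems.
\emph{Journal of Algorithms}, 8(1), 1987.

\bibitem[NS16]{NS16}
O.~Neiman and S.~Solomon.
Simple deterministic algorithms for fully dynamic maximal matching.
\emph{ACM Transactions on Algorithms}, 12(1), 2016. arXiv:1207.1277.

\bibitem[Sol16]{Sol16}
S.~Solomon. Fully dynamic maximal matching in constant update time.
In \emph{FOCS}, 2016.

\end{thebibliography}

\end{document}
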